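# An elementary proof that the Urysohn sphere is oscillation stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Nguyen Van Thé and Sauer that the Urysohn sphere is approximately indivisible, that is, oscillation stable. The proof consists of a pigeonhole argument and a finite greedy procedure on words. It uses no Ramsey-type theorem, no ultrafilter and no amalgamation. The same construction shows that the integer Urysohn spaces $\mathbf U_m$ are indivisible and that the rational Urysohn sphere is approximately indivisible.

## 1. Introduction

The *Urysohn sphere* $\mathbf S$ is the unique complete separable ultrahomogeneous metric space of diameter $1$ that is *universal*: it contains an isometric copy of every separable metric space of diameter at most $1$. For a subset $A$ of a metric space, let $(A)_\varepsilon$ be the set of points at distance at most $\varepsilon$ from some point of $A$.

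**Theorem.** *If $\mathbf S=A_1\cup\dots\cup A_k$ and $\varepsilon>0$, then some $(A_c)_\varepsilon$ contains an isometric copy of $\mathbf S$.*

The sets $A_c$ are arbitrary. A space with this property is called *approximately indivisible*. For a complete ultrahomogeneous metric space, the property is equivalent to oscillation stability of the standard action of the isometry group [5, 9]. The Theorem is the main result of the memoir [7].

### Previous proofs

The original proof, presented in [7, Chapter 3], has two parts. Lopez-Abad and Nguyen Van Thé [6] reduced the Theorem to the indivisibility of the countable Urysohn spaces $\mathbf U_m$ with distances in $\{0,\dots,m\}$. Nguyen Van Thé and Sauer [8] proved this indivisibility by a nested induction on Katětov maps and shrinking copies of $\mathbf U_m$.

Hubička [4] later treated spaces with finitely many distances by coding points as words and applying the Carlson–Simpson theorem [2].

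The simplest proof I know of is due to Bice, de Rancourt, Hubička and Konečný [1]. They build a universal pseudometric space of sequences on which the rigid surjections $\mathbb N\to\mathbb N$ act. They then apply the Carlson–Simpson dual Ramsey theorem, an infinitary strengthening of the Hales–Jewett theorem. The combinatorial difficulty of their proof lies in that cited theorem.

### What is new

The statement is known; the contribution is the proof. It needs neither the Carlson–Simpson theorem, nor the nested induction of [8], nor the reduction of [6]. The only facts about $\mathbf S$ it uses are that $\mathbf S$ is complete, separable, of diameter $1$, and universal.

The new step is Lemma 3, a greedy procedure on finitely many words. We need one block of letters that is a suitable continuation for many words at once. If an error of $1$ is allowed in each letter, the words can be served one at a time without disturbing each other. The errors occur in different positions, so they do not accumulate.

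Two ingredients are adapted from earlier work, and both are proved in full below.

- The pseudometric in Lemma 1 is that of [1], restricted to finite words. We write it as a min–max, which removes the case analysis from its definition and from the triangle inequality.
- Lemma 2 is a version for words of the largeness dichotomy of [8]. It involves no passing to subcopies.

## 2. The proof

Fix an integer $m>1/\varepsilon$ and multiply the metric $d$ of $\mathbf S$ by $m$, so that $\mathbf S$ has diameter $m$. It suffices to find $c$ and an isometric copy of $\mathbf S$ inside $\{z: d(z,A_c)\le 1\}$.

A *word* is a finite sequence $u=(u_1,\dots,u_n)$ of reals in $[0,m]$. An *integer word* is a word with integer entries. We use the following notation.

- The *level* $\ell(u)$ is the least entry of $u$. The empty word has level $m$.
- $u^\frown v$ is the concatenation of $u$ and $v$. It is called an *extension* of $u$; here $v$ may be empty.
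- For $a\in[0,m]$, the word $u\vee a$ has entries $\max(u_i,a)$.
- A word $v$ is a *variant* of $u$ if it has the same length and $u_i\le v_i\le u_i+1$ for all $i$.

### Words as points

Let $Z$ be the set of words of level $0$.

**Lemma 1.** *There is a separable pseudometric $\rho$ on $Z$ such that*
$$\min_i\,(u_i+v_i)\ \le\ \rho(u,v)\ \le\ \max_i\,|u_i-v_i|, \tag{1}$$
*where $i$ ranges over the positions common to $u$ and $v$.*

*Proof.* With $j$ ranging over the common positions, put
$$\rho(u,v)=\min_j\ \max\{\,u_j+v_j,\ |u_1-v_1|,\dots,|u_j-v_j|\,\}.$$
This is symmetric, and the lower bound in (1) is clear. The shorter of the two words has a zero at some common position $j$. There $u_j+v_j=|u_j-v_j|$, which gives the upper bound. In particular $\rho(u,u)=0$.

For the triangle inequality, let $j$ and $j'$ attain the minima defining $\rho(u,v)$ and $\rho(v,w)$. By symmetry, assume $j\le j'$. Then $j$ is a position of all three words, and
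$$u_j+w_j\le (u_j+v_j)+|v_j-w_j|,\qquad |u_i-w_i|\le|u_i-v_i|+|v_i-w_i|\quad(i\le j).$$
Each right-hand side is at most $\rho(u,v)+\rho(v,w)$, hence so is $\rho(u,w)$.

Finally, by (1), the words in $Z$ with rational entries are dense. ∎

By (1) we have $\rho\le m$. Universality, applied to the metric quotient of $Z$, gives a distance-preserving map $e:Z\to\mathbf S$. Define the *colour* of $u\in Z$ to be the least $c$ with $e(u)\in A_c$. By (1), every extension of $u\in Z$ is at distance $0$ from $u$, so it has the same colour.

### Choosing the colour

In Lemmas 2 and 3 and their proofs, all words are integer words.

**Lemma 2.** *There are a colour $c$ and a set $G$ of words with these properties.*

- **(G1)** *$G$ contains a word of level $m$, and every word of level $0$ in $G$ has colour $c$.*
- **(G2)** *If $u\in G$, then every extension of $u$ of the same level is in $G$.*
- **(G3)** *If $u\in G$ has level $j>0$, then some extension of $u$ of level $j-1$ is in $G$.*

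*Proof.* Define *$c$-good* words by recursion on the level. A word of level $0$ is $c$-good if it has colour $c$. A word of level $j>0$ is $c$-good if each of its extensions of level $j$ has a $c$-good extension of level $j-1$. For each $c$, the set of $c$-good words satisfies (G2), (G3) and the second half of (G1).

We claim that every word $u$ has an extension of the same level that is $c$-good for some $c$. Applied to the empty word, this proves the lemma.

We use induction on $j=\ell(u)$. The case $j=0$ is trivial. Suppose that $j>0$ and that the claim fails for $u$. Put $u^0=u$. For $c=1,\dots,k$ in turn, the word $u^{c-1}$ is not $c$-good, so it has an extension $u^c$ of level $j$ with no $c$-good extension of level $j-1$.

Append the letter $j-1$ to $u^k$. By the induction hypothesis, the result has an extension of level $j-1$ that is $c$-good for some $c$. This word extends $u^c$, a contradiction. ∎

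Fix such $c$ and $G$.

### One block for many words

**Lemma 3.** *For every finite $U\subseteq G$ there is a word $w$ with the following property. For all $u\in U$ and $a\in\{0,\dots,m\}$, there is a variant $w'$ of $w$ such that $u^\frown(w'\vee a)$ belongs to $G$ and has level at most $a$.*

*Proof.* We build $w$ together with a variant $w^p$ of $w$ for each pair $p=(u,a)$ in $U\times\{0,\dots,m\}$. Throughout, we keep each word
$$r^p=u^\frown(w^p\vee a)$$
in $G$. Initially $w$ and all the $w^p$ are empty. Call $p=(u,a)$ *unfinished* if $\ell(r^p)>a$.

If there is an unfinished pair, choose one, $p=(u,a)$, for which $j=\ell(r^p)$ is **largest**. By (G3) there is a word $s$ such that $r^p{}^\frown s$ belongs to $G$ and has level $j-1$. All entries of $s$ are at least $j-1$, and $j-1\ge a$. Hence $s\vee j$ is a variant of $s$, and $s\vee a=s$. Now

> append $s$ to $w$ and to $w^p$, and append $s\vee j$ to $w^q$ for every $q\ne p$.

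All these words remain variants of $w$. The word $r^p$ becomes $r^p{}^\frown s$, so it stays in $G$ and its level drops by one.

Consider any other pair $q=(v,b)$. Before the step, $\ell(r^q)\le j$ if $q$ was unfinished, and $\ell(r^q)\le b$ otherwise. The entries appended to $r^q$ are all at least $\max(j,b)$. So $r^q$ keeps its level, and it stays in $G$ by (G2).

Each step lowers the sum of the levels of the finitely many words $r^p$ by one. The process therefore stops, and then no pair is unfinished. ∎

### Proof of the Theorem

Let $X=\{x_0,x_1,\dots\}$ be a dense subset of $\mathbf S$, listed without repetition. For each $n$ and each $x\in X$ we define a word $\varphi_n(x)$ and an integer word $\psi_n(x)\in G$. Their common length will depend only on $n$. The words $\varphi_n(x)$ will control distances, and the words $\psi_n(x)$ will control colours.

Take $g\in G$ of level $m$, and put $\varphi_0(x)=\psi_0(x)=g$ for all $x$.

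At stage $n$, the set $U=\{\psi_n(x):x\in X\}$ is finite, since it consists of integer words of one length. Let $w$ be the word given by Lemma 3 for $U$. For each $x$, let $w^x$ be the variant given for $u=\psi_n(x)$ and $a=\lceil d(x,x_n)\rceil$. Put
$$\varphi_{n+1}(x)=\varphi_n(x)^\frown\big(w\vee d(x,x_n)\big),\qquad
\psi_{n+1}(x)=\psi_n(x)^\frown\big(w^x\vee\lceil d(x,x_n)\rceil\big).$$
Then $\psi_{n+1}(x)$ belongs to $G$ and has level at most $\lceil d(x,x_n)\rceil$. Comparing entries block by block shows that $\psi_{n+1}(x)$ is a variant of $\varphi_{n+1}(x)$.

Finally, define
$$\varphi(x_n)=\varphi_{n+1}(x_n),\qquad \psi(x_n)=\psi_{n+1}(x_n).$$

*Colours.* Since $d(x_n,x_n)=0$, the word $\psi(x_n)\in G$ has level $0$. So $e(\psi(x_n))\in A_c$ by (G1). As $\psi(x_n)$ is a variant of $\varphi(x_n)$, the word $\varphi(x_n)$ also has level $0$, and (1) gives $\rho(\varphi(x_n),\psi(x_n))\le1$. Therefore
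$$d\big(e(\varphi(x)),A_c\big)\le 1\qquad\text{for all }x\in X. \tag{2}$$

*Distances.* Let $x,y\in X$, and let $\alpha,\beta$ be the entries of $\varphi(x),\varphi(y)$ at a common position. Either $\alpha=\beta=m$, or
$$\alpha=\max\big(t,d(x,x_n)\big),\qquad \beta=\max\big(t,d(y,x_n)\big)$$
for some $n$ and some $t$. In the first case use $d(x,y)\le m$, and in the second use the triangle inequality, to get
$$|\alpha-\beta|\le d(x,y)\le\alpha+\beta. \tag{3}$$
Since this holds at every common position, (1) gives $\rho(\varphi(x),\varphi(y))=d(x,y)$.

Thus $e\circ\varphi$ is an isometric embedding of $X$ into $\mathbf S$. By completeness it extends to an isometric embedding of $\mathbf S$ into itself. By (2), its image lies in the closed set $\{z:d(z,A_c)\le1\}$. ∎

## 3. The companion results

The same construction proves two further theorems of [7]. Recall that $\mathbf U_m$ is a countable metric space with distances in $\{0,\dots,m\}$ that contains a copy of every such space. The rational Urysohn sphere $\mathbf S_{\mathbb Q}$ has the same property for distances in $\mathbb Q\cap[0,1]$.

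**Corollary 1.** *For every $m\ge1$ and every finite partition of $\mathbf U_m$, some part contains an isometric copy of $\mathbf U_m$.*

*Proof.* The integer words in $Z$ form a countable set on which $\rho$ takes values in $\{0,\dots,m\}$. So there is a distance-preserving map $e$ from this set into $\mathbf U_m$. Use it to colour these words, and run the construction with $X=\mathbf U_m$. Then $e\circ\psi$ maps $X$ into a single part.

Let $x\ne y$. The entries of $\psi(x)$ and $\psi(y)$ at a common position are either both $m$, or of the form
$$\max\big(t,d(x,x_n)\big),\qquad \max\big(t',d(y,x_n)\big),$$
where $t,t'$ are corresponding entries of two variants of one word. Hence $|t-t'|\le1\le d(x,y)$. So (3) holds for these entries too, and $\psi$ is isometric by (1). ∎

**Corollary 2.** *The space $\mathbf S_{\mathbb Q}$ is approximately indivisible.*

*Proof.* Rescale by $m$ as before. The rational words in $Z$ form a countable set on which $\rho$ is rational, so we may take $e$ to map this set into $\mathbf S_{\mathbb Q}$. Run the construction with $X=\mathbf S_{\mathbb Q}$. All the words $\varphi(x)$ are rational, so $e\circ\varphi$ is an isometric embedding of $\mathbf S_{\mathbb Q}$ into itself satisfying (2). ∎

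The approximation in Corollary 2 cannot be removed, since $\mathbf S_{\mathbb Q}$ is not indivisible [3].

The other usual forms of the Theorem follow at once.

**Uniformly continuous maps** (the form stated in [1]). Let $f:\mathbf S\to K$ be uniformly continuous, where $K$ is a compact metric space, and let $\delta>0$. Choose $\varepsilon>0$ so that points at distance at most $\varepsilon$ have images at distance at most $\delta/3$. Cover $K$ by finitely many sets of diameter at most $\delta/3$, and apply the Theorem to their preimages. On the resulting copy of $\mathbf S$, the oscillation of $f$ is at most $\delta$.

**Universal spaces.** Let $Y$ be a separable metric space of diameter $1$ that contains a copy of every separable metric space of diameter at most $1$. Given a finite cover of $Y$, apply the Theorem to a copy of $\mathbf S$ in $Y$, and then embed $Y$ into the resulting copy of $\mathbf S$. So $Y$ is approximately indivisible. After rescaling, this applies to the unit spheres of $C([0,1])$ and of the Holmes space, as in [7].
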